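\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}
\title[Coarse $\cZ$-boundaries and orbit-stabilizer]
{Coarse $\cZ$-boundaries and the orbit-stabilizer theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Guilbault and Moran's theorem that
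quasi-isometric groups have the same coarse $\cZ$-boundaries. The proof reads
a ``coarse near-action'' of $G$ on $X$ as an ordinary action of $G^{\N}$ on
the set of sequences in $X$ modulo bounded distance. The generalized
\v{S}varc-Milnor Lemma is then a case of the orbit-stabilizer theorem, and its
converse comes from moving an action across a bijection.
\end{abstract}
\maketitle

This note simplifies the proof of the main theorem of \cite{GuMo23}. There
Guilbault and Moran broaden Bestvina's theory of group boundaries by letting
the group act only up to bounded error. The resulting objects are called
coarse $\cZ$-boundaries, or c$\cZ$-boundaries, and their chief virtue is the
following.

\begin{theorem}[Guilbault-Moran]\label{main}
Let $G$ and $H$ be quasi-isometric groups. A space $Z$ is a c$\cZ$-boundary
for $G$ if and only if it is a c$\cZ$-boundary for $H$. In particular, if
either group has a c$\cZ$-boundary, then both do.
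\end{theorem}

\noindent We prove this from the original definition in terms of
near-actions. The one outside result we use is the orbit-stabilizer theorem
for a group acting on a set.

\section{Introduction}

A $\cZ$-structure on $G$, in the sense of Bestvina \cite{Bes96} and
Dranishnikov \cite{Dra06}, includes a geometric action of $G$ on an absolute
retract $X$. Its boundary can be passed to a quasi-isometric group $H$,
provided $H$ has such an action of its own \cite{GuMo19}. Coarse
$\cZ$-structures were designed to remove that proviso. Although Theorem
\ref{main} is recorded in \cite[\S 5]{GuMo23} after a boundary swapping
theorem, the shortest route to it in that paper consists of two facts,
Propositions 2.10 and 2.11:

\begin{itemize}
\item[i)] the orbit maps of a proper, cobounded, coarse near-action are coarse
equivalences; and
\item[ii)] conjugating left multiplication on $H$ by a coarse equivalence
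$H\to X$ produces a proper, cobounded, coarse near-action on $X$.
\end{itemize}

\noindent These are proved there by several pages of estimates, in which
control functions are modified, composed, and inverted.

Both facts have a history. For quasi-actions they are standard; see
\cite[Lemmas 3.3 and 3.4]{HaSa10} and the references in \cite[\S 2]{GuMo23}.
For genuine actions, Brodskiy, Dydak, and Mitra \cite{BDM07}, \cite{BDM08}
obtain i) by comparing two coarse structures on the group; later versions
appear in \cite{MRD21} and \cite{AlR26}. Closest to our point of view is the
monograph of Leitner and Vigolo \cite{LeVi22}. They treat actions up to bounded
error as actions in the category of coarse spaces, and they explain i) by
showing that a cobounded coarse action is determined by the subsets of the
group that have bounded image under an orbit map.

Our proof takes place in the category of sets. Let $X^{\#}$ be the set of
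sequences in $X$ modulo bounded distance, and let $G_{\fin}\leq G^{\N}$
consist of the sequences that take finitely many values. Then:

\begin{itemize}
\item $G^{\#}$ is the coset space $G^{\N}/G_{\fin}$;
\item a function $G\times X\to X$ is a cobounded coarse near-action exactly
when it induces a transitive action of $G^{\N}$ on $X^{\#}$; and
\item if the near-action is proper, the stabilizer of a constant sequence is
$G_{\fin}$.
\end{itemize}

\noindent So i) is the orbit-stabilizer theorem. In ii), the near-action
axioms, the uniform control, and coboundedness all follow at once, since a
transitive action stays one when moved across a bijection. Only a short count
for properness remains. No error term is carried through the argument, and no
theory of coarse structures is needed in its place. The whole cost of the
translation is Lemmas \ref{control} and \ref{dictionary}.

The conjugation formula in ii) is the usual one, and is the one used in
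\cite{GuMo23}. Trading bounds for an equivalence relation is an idea from
nonstandard analysis: the word ``galaxy'' is Robinson's \cite{Rob66}, and Lemma
\ref{dictionary}(1) is a sequential form of characterizations due to Imamura
\cite{Ima19}, \cite[\S 1.3]{Ima20}. The step we have not seen elsewhere is the
reduction to the action of $G^{\N}$ on the cosets of $G_{\fin}$.

Section \ref{defs} recalls the definitions, Section \ref{galaxies} translates
them, and Section \ref{invariance} proves Theorem \ref{main}. We end with a
question that the method leaves untouched.

\section{Coarse near-actions and c$\cZ$-structures}\label{defs}

The definitions in this section are those of \cite{GuMo23}. Spaces are
nonempty, all metrics are denoted by $d$, and $B[x,R]$ is a closed ball. A
pair of \emph{control functions} is a pair of nondecreasing functions
$\rho_-,\rho_+:[0,\infty)\to[0,\infty)$ with $\rho_-$ unbounded.

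\begin{definition}
A function $f:X\to Y$ is a \emph{coarse embedding} if some pair of control
functions satisfies
\[
\rho_-(d(x,x'))\leq d(f(x),f(x'))\leq\rho_+(d(x,x'))
\quad\text{for all }x,x'\in X.
\]
It is \emph{coarsely surjective} if $y\mapsto d(y,f(X))$ is bounded on $Y$,
and a \emph{coarse equivalence} if it has both properties.
\end{definition}

Every quasi-isometry is a coarse equivalence. The groups in Theorem \ref{main}
are finitely generated and carry word metrics, but all we use is that
\emph{each group carries a left-invariant metric with finite balls}. That is
our standing assumption.

\begin{definition}\label{near}
A function $G\times X\to X$, written $(g,x)\mapsto g\cdot x$, is a
\emph{coarse near-action} if
\begin{enumerate}
\item[(a)] $d(1\cdot x,x)$ and $d((gg')\cdot x,\,g\cdot(g'\cdot x))$ are
bounded as $g,g',x$ vary; and
\item[(b)] the maps $x\mapsto g\cdot x$, for $g\in G$, are coarse embeddings
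with a common pair of control functions.
\end{enumerate}
It is \emph{cobounded} if some orbit map $g\mapsto g\cdot x_0$ is coarsely
surjective. It is \emph{proper} if, for each $R>0$, the sets
\[
\{g\in G\mid (g\cdot B[x,R])\cap B[y,R]\neq\varnothing\},\qquad x,y\in X,
\]
are finite and of uniformly bounded cardinality.
\end{definition}

A \emph{model $\cZ$-geometry} $(\overline X,Z,d)$ consists of a proper,
cocompact metric absolute retract $(X,d)$ and a compactification
$\overline X=X\sqcup Z$ with two properties. First, $Z$ is a $\cZ$-set in
$\overline X$. Second, given $R>0$ and an open cover of $\overline X$, there is
a compact subset of $X$ outside of which each subset of $X$ of diameter less
than $R$ lies in a member of the cover. For us it matters only that these
conditions make no reference to $G$.

\begin{definition}\label{cz}
A \emph{c$\cZ$-structure} on $G$ is a model $\cZ$-geometry
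$(\overline X,Z,d)$ together with a proper, cobounded, coarse near-action of
$G$ on $X$. The spaces $Z$ that occur are the \emph{c$\cZ$-boundaries} for
$G$.
\end{definition}

\section{Galaxies and induced actions}\label{galaxies}

Boldface letters denote sequences, as in $\bx=(x_n)_{n\in\N}$. Functions and
products are applied term by term, and a point is identified with the
corresponding constant sequence.

\begin{definition}
For sequences in a metric space $X$, write $\bx\sim\by$ if
$\sup_n d(x_n,y_n)<\infty$. The equivalence class $[\bx]$ is the
\emph{galaxy} of $\bx$, and $X^{\#}$ is the set of all galaxies.
\end{definition}

In a group $G$, the sequences taking finitely many values form a subgroup
$G_{\fin}$ of the direct product $G^{\N}$. Since the metric is left-invariant
with finite balls, $\bg\sim\bg'$ if and only if $\bg^{-1}\bg'\in G_{\fin}$.
Thus galaxies are left cosets:
\begin{equation}\label{cosets}
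G^{\#}=G^{\N}/G_{\fin}.
\end{equation}

A real-valued function is bounded if and only if it is bounded along every
sequence in its domain. We use this freely, together with the following
variant.

\begin{lemma}\label{control}
Let $P$ be a set and $a,b:P\to[0,\infty)$. There are control functions with
$\rho_-\circ a\leq b\leq\rho_+\circ a$ if and only if $a$ and $b$ are bounded
along the same sequences in $P$.
\end{lemma}

\begin{proof}
The forward implication is immediate. For the reverse, put
\[
\rho_+(r)=\sup\big(\{0\}\cup\{b(t)\mid a(t)\leq r\}\big),\qquad
\rho_-(r)=\inf\big(\{r\}\cup\{b(t)\mid a(t)\geq r\}\big).
\]
These are nondecreasing and satisfy the inequalities. If some $\rho_+(r)$ were
infinite, there would be a sequence along which $a$ is bounded and $b$ is not.
If $\rho_-$ were bounded, there would be one along which $b$ is bounded and
$a$ is not.
\end{proof}

\begin{lemma}\label{dictionary}
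\leavevmode
\begin{enumerate}
\item A function $f:X\to Y$ is a coarse equivalence if and only if
$f^{\#}[\bx]=[f(\bx)]$ is a well-defined bijection $X^{\#}\to Y^{\#}$. In that
case $(f^{\#})^{-1}=p^{\#}$ for some $p:Y\to X$, which is therefore a coarse
equivalence too.
\item A function $G\times X\to X$ is a cobounded coarse near-action if and
only if $\bg\cdot[\bx]=[\bg\cdot\bx]$ is a well-defined transitive action of
$G^{\N}$ on $X^{\#}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{control} with $P=X\times X$, the function $f$ is a coarse
embedding exactly when $\bx\sim\bx'\Leftrightarrow f(\bx)\sim f(\bx')$, that
is, when $f^{\#}$ is well defined and injective. It is coarsely surjective
exactly when $d(\by,f(X))$ is bounded for each $\by$, that is, when each $\by$
is equivalent to some $f(\bx)$. For the last assertion, choose $p$ with
$d(f(p(y)),y)$ bounded on $Y$. Then $f^{\#}[p(\by)]=[\by]$, so
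$[p(\by)]=(f^{\#})^{-1}[\by]$.

(2) Condition (a) of Definition \ref{near} says that, for all sequences,
\[
1\cdot\bx\sim\bx\qquad\text{and}\qquad
(\bg\bg')\cdot\bx\sim\bg\cdot(\bg'\cdot\bx).
\]
By Lemma \ref{control} with $P=G\times X\times X$, condition (b) says that
\[
\bx\sim\bx'\iff\bg\cdot\bx\sim\bg\cdot\bx'.
\]
Together they say that the formula gives a well-defined action by injective
maps, and injectivity is automatic for a group action. As in (1), the map
$g\mapsto g\cdot x_0$ is coarsely surjective exactly when each $\bx$ is
equivalent to some $\bg\cdot x_0$, that is, when the action is transitive.
\end{proof}

\begin{remark}
It is essential to let all of $G^{\N}$ act. The action of the constant
sequences alone would not record that the bounds in Definition \ref{near} are
uniform over $G$, and it is not transitive when $X$ is unbounded.
\end{remark}

\section{Quasi-isometry invariance of c$\cZ$-boundaries}\label{invariance}

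We can now prove facts i) and ii) of the introduction.

\begin{proposition}\label{orbit}
For a proper, cobounded, coarse near-action of $G$ on $X$, each orbit map
$o(g)=g\cdot x_0$ is a coarse equivalence.
\end{proposition}

\begin{proof}
By Lemma \ref{dictionary}(2), $G^{\N}$ acts transitively on $X^{\#}$. An
element $\bg$ fixes $[x_0]$ exactly when $\bg\cdot x_0$ stays in some ball
$B[x_0,R]$, and by properness this happens exactly when $\bg\in G_{\fin}$. By
the orbit-stabilizer theorem, $\bg\, G_{\fin}\mapsto[\bg\cdot x_0]$ is a
well-defined bijection $G^{\N}/G_{\fin}\to X^{\#}$. By \eqref{cosets} this
bijection is $o^{\#}$, so Lemma \ref{dictionary}(1) applies.
\end{proof}

\begin{proposition}\label{transport}
If $H$ is a group and $f:H\to X$ is a coarse equivalence, then $H$ has a
proper, cobounded, coarse near-action on $X$.
\end{proposition}

\begin{proof}
Take $p:X\to H$ with $p^{\#}=(f^{\#})^{-1}$, and set $h*x=f(h\,p(x))$. Then
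\[
[\bh*\bx]=f^{\#}\big(\bh\,(f^{\#})^{-1}[\bx]\big).
\]
The right side is the transitive action of $H^{\N}$ on
$H^{\#}=H^{\N}/H_{\fin}$, moved to $X^{\#}$ by the bijection $f^{\#}$. By
Lemma \ref{dictionary}(2), $*$ is a cobounded coarse near-action.

For properness, fix $R>0$ and let $T$ be the set of triples $(h,x,y)$ for
which $h*B[x,R]$ meets $B[y,R]$. Every sequence $(\bh,\bx,\by)$ in $T$
satisfies $\bh*[\bx]=[\by]$, or equivalently $\bh\,p(\bx)\sim p(\by)$. Hence
$d(h\,p(x),p(y))$ is bounded on $T$, say by $K$. So $(h,x,y)\in T$ forces
\[
h\in p(y)\,B[1,K]\,p(x)^{-1},
\]
which leaves at most $|B[1,K]|$ choices of $h$ for any given $x$ and $y$.
\end{proof}

\begin{theorem}\label{transfer}
Coarsely equivalent groups have proper, cobounded, coarse near-actions on
exactly the same metric spaces.
\end{theorem}

\begin{proof}
Let $\phi:H\to G$ be a coarse equivalence, and let $o:G\to X$ be an orbit map
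of such a near-action of $G$. By Proposition \ref{orbit} and Lemma
\ref{dictionary}(1), $(o\circ\phi)^{\#}=o^{\#}\circ\phi^{\#}$ is a bijection,
so $o\circ\phi$ is a coarse equivalence. Proposition \ref{transport} then
gives such a near-action of $H$ on $X$. By the last assertion of Lemma
\ref{dictionary}(1), the roles of $G$ and $H$ can be exchanged.
\end{proof}

Applying this to the space $X$ of Definition \ref{cz}, and leaving its metric
and compactification unchanged, we obtain Theorem \ref{main} in the following
form.

\begin{corollary}
Let $G$ and $H$ be quasi-isometric groups. A model $\cZ$-geometry
$(\overline X,Z,d)$ underlies a c$\cZ$-structure on $G$ if and only if it
underlies one on $H$. Hence $G$ and $H$ have the same c$\cZ$-boundaries.\qed
\end{corollary}

\begin{remark}
Guilbault and Moran also show that any abstract group $G$ with a
c$\cZ$-structure is finitely generated. This was not needed above, but it
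follows quickly. By properness $G$ is countable. List its elements and give
the $i$th one weight $i$; the resulting weighted word metric is left-invariant
with finite balls. Proposition \ref{orbit} and Lemma \ref{dictionary}(1)
provide a coarse equivalence $p:X\to G$. Since $X$ is connected, any two of
its points are joined by a finite chain with steps of length at most $1$.
Applying $p$ and using its coarse surjectivity, we find $K$ such that any two
elements of $G$ are joined by a finite chain with steps of length at most $K$.
So the finite set $B[1,K]$ generates $G$.
\end{remark}

\section{An open question}

A c$\cZ$-structure is a \emph{c$E\cZ$-structure} if each map
$x\mapsto g\cdot x$ extends to a self-map of $\overline X$ that is continuous
at the points of $Z$. The set $X^{\#}$ does not record the compactification,
so our argument gives no control over such extensions for the near-action of
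$H$. It therefore does not settle the following part of
\cite[Question 2]{GuMo23}.

\begin{question}
If $G$ has a c$E\cZ$-structure and $H$ is quasi-isometric to $G$, must $H$
have one?
\end{question}

\begin{thebibliography}{GuMo23}

\bibitem[AlR26]{AlR26}
H.~Al-Rasheed, \emph{Coarsely proper actions of topological groups},
arXiv:2607.18158.

\bibitem[Bes96]{Bes96}
M.~Bestvina, \emph{Local homology properties of boundaries of groups},
Michigan Math. J. \textbf{43} (1996), 123--139.

\bibitem[BDM07]{BDM07}
N.~Brodskiy, J.~Dydak, and A.~Mitra, \emph{\v{S}varc-Milnor Lemma: a proof by
definition}, Topology Proc. \textbf{31} (2007); arXiv:math/0603487.

\bibitem[BDM08]{BDM08}
N.~Brodskiy, J.~Dydak, and A.~Mitra, \emph{Coarse structures and group
actions}, Colloq. Math. \textbf{111} (2008); arXiv:math/0607568.

\bibitem[Dra06]{Dra06}
A.~N. Dranishnikov, \emph{On Bestvina-Mess formula}, Contemp. Math.
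\textbf{394} (2006), 77--85.

\bibitem[GuMo19]{GuMo19}
C.~R. Guilbault and M.~A. Moran, \emph{Proper homotopy types and
$\cZ$-boundaries of spaces admitting geometric group actions}, Expo. Math.
\textbf{37} (2019), 292--313.

\bibitem[GuMo23]{GuMo23}
C.~R. Guilbault and M.~A. Moran, \emph{Coarse $\cZ$-boundaries for groups},
Michigan Math. J. \textbf{73} (2023), 693--718. Numbering follows
arXiv:2010.08064, version dated January 27, 2021.

\bibitem[HaSa10]{HaSa10}
I.~Hambleton and L.~Savin, \emph{Coarse geometry and P.~A. Smith theory},
arXiv:1007.0495.

\bibitem[Ima19]{Ima19}
T.~Imamura, \emph{Nonstandard methods in large-scale topology},
arXiv:1711.01609.

\bibitem[Ima20]{Ima20}
T.~Imamura, \emph{Nonstandard methods in large-scale topology II},
arXiv:2002.12803.

\bibitem[LeVi22]{LeVi22}
A.~Leitner and F.~Vigolo, \emph{An invitation to coarse groups},
arXiv:2203.08591.

\bibitem[MRD21]{MRD21}
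Y.~Ma, H.~Rashed, and J.~Dydak, \emph{Ends of large scale groups},
arXiv:2109.10280.

\bibitem[Rob66]{Rob66}
A.~Robinson, \emph{Non-standard analysis}, North-Holland, Amsterdam, 1966.

\end{thebibliography}
\end{document}
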